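\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}

\title[Rigidity of biconservative hypersurfaces]{A Short Proof of Rigidity for Biconservative Hypersurfaces in $\Hy^4\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branding, Montaldo, Oniciuc and Ratto constructed a complete biconservative hypersurface of constant scalar curvature in $\Hy^4\times\R$ and proved a rigidity theorem for it by polynomial elimination. We give a short proof of their theorem, with no elimination and no division into cases by multiplicity. Constant scalar curvature is a linear differential equation for $\sin^2\alpha$, where $\alpha$ is the angle function, and the behaviour of its solutions at infinity forces $\Scal=-12$. A few more lines show that the hypothesis on the number of principal curvatures can be dropped. We also give brief proofs of their existence theorem and their constant angle theorem.
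\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This note concerns hypersurfaces $\phi:M^m\hookrightarrow L^m(\varepsilon)\times\R$, $m\geq2$, where $L^m(1)=\mathbb S^m$ and $L^m(-1)=\Hy^m$. All hypersurfaces are connected and oriented. One calls $\phi$ \emph{biharmonic} if its bitension field $\tau_2(\phi)$ is zero, \emph{biconservative} if $\tau_2(\phi)$ is normal to $M$, and in either case \emph{proper} if its mean curvature $H$ is not identically zero. The survey \cite{FO} gives the background.

Let $\eta$ be the unit normal, $A$ the shape operator and $t$ the coordinate on $\R$. The \emph{angle function} $\alpha\in[0,\pi]$ and the tangent field $T$ are defined by
\[
\partial_t=T+\cos\alpha\,\eta .
\]
We start from the standard form of the biconservative equation.

\begin{proposition}[\cite{FMO}]\label{prop:BC}
A hypersurface of $L^m(\varepsilon)\times\R$ is biconservative if and only if
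\begin{equation}\label{BC}
2A(\grad H)+mH\grad H+2(m-1)\varepsilon H\cos\alpha\,T=0 .
\end{equation}
\end{proposition}

Fu, Maeta and Ou \cite{FMO} classified the proper biharmonic surfaces of constant angle, and Fetcu \cite{Fetcu} described the biconservative surfaces for which $\grad H$ is a principal direction. Higher dimensions were treated by Branding, Montaldo, Oniciuc and Ratto \cite{BMOR}, to whom the next three theorems are due. The third is our main subject.

\begin{theorem}[{\cite[Theorem 1.5]{BMOR}}]\label{th:angle}
A proper biconservative (biharmonic) hypersurface of $L^m(\varepsilon)\times\R$ with constant angle is locally a cylinder $\bar\phi\times\mathrm{id}_\R$. Here $\bar\phi$ is a biconservative (biharmonic) hypersurface of $L^m(\varepsilon)$, and it is non-minimal wherever the cylinder is.
\end{theorem}

To describe their examples, we write $\Hy^m=\{(x,z):x\in\R^{m-1},\ z>0\}$, with metric $z^{-2}(|dx|^2+dz^2)$. Let $\beta$ be the positive root of
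\begin{equation}\label{beta}
3\beta^2-(m-1)\beta-2(m-1)=0
\end{equation}
if $m\geq3$, and the root $-2/3$ if $m=2$. Set
\[
\Sigma^m=\{(x,z,t)\in\Hy^m\times\R:\ z^\beta=\sin\beta t,\ \ 0<\beta t<\pi\}.
\]
In particular, $\Sigma^4$ has equation $z^2=\sin2t$.

\begin{theorem}[{\cite[Theorem 1.11]{BMOR}}]\label{th:example}
The hypersurface $\Sigma^m$ is complete and proper biconservative, and it is neither a cylinder nor totally umbilical. The function $H^2$ is bounded and non-constant, and the Ricci curvature is bounded. For $m=4$ the scalar curvature equals $-12$.
\end{theorem}

\begin{theorem}[Rigidity, {\cite[Theorem 1.12]{BMOR}}]\label{th:rigidity}
Let $M^4$ be a proper biconservative hypersurface of $\Hy^4\times\R$ such that
\begin{itemize}
\item[(i)] the scalar curvature is constant;
\item[(ii)] $\cos\alpha$ has no zeros, and $\grad H$ is a principal direction wherever it is nonzero;
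\item[(iii)] there are at most two distinct principal curvatures at each point.
\end{itemize}
Then every point of $M^4$ has a neighbourhood congruent to an open subset of $\Sigma^4$.
\end{theorem}

The proof in \cite{BMOR}, the only one we know of, first excludes the umbilical case. It then distinguishes the three possible multiplicities of the principal curvature of $T$. In each case three successive eliminations produce a polynomial in one variable. These polynomials have degrees $12$, $19$ and $19$, with coefficients of up to nine digits, and the surviving roots are substituted back. The value $\Scal=-12$ appears at the end.

We obtain $\Scal=-12$ first, by taking a limit in a linear differential equation. The same limit shows that the principal curvature of $T$ is simple, and one substitution then determines all the principal curvatures. This is Lemma~\ref{lem:ODE}. Besides Proposition~\ref{prop:BC}, the proof uses only textbook facts. It also leads to a stronger statement.

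\begin{proposition}\label{prop:more}
Theorem~\ref{th:rigidity} remains true without hypothesis {\rm(iii)}.
\end{proposition}

\begin{remark}
Several ingredients come from earlier work. The local description of hypersurfaces with $T$ principal, which we rederive below, is Tojeiro's \cite{Tojeiro}. Its use in this problem, and the division of the principal curvatures by $\sin\alpha$, follow \cite{BMOR}. For such hypersurfaces, de Lima, Manfio and dos Santos \cite[Lemma 1]{LMS} observed that constant $r$-th mean curvature is a linear equation for $\sin^r\alpha$; our equation \eqref{linear} is the analogue for scalar curvature. Fu, Hong and Yang \cite{FHY} replace elimination by continuation of a differential system in their study of biharmonic hypersurfaces in space forms, with a different system and different estimates. Reading multiplicities from poles, as in the proof of Proposition~\ref{prop:more}, is a classical device in the theory of isoparametric hypersurfaces (see \cite{CR}).
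\end{remark}

Our conventions are $AX=-\overline\nabla_X\eta$ and $mH=\tr A$. We write $\nabla$ for the connection and the gradient of $L^m(\varepsilon)$, and $\grad$ for the gradient of $M$.

\section{Proofs of the results}

We first reduce \eqref{BC} to an ordinary differential equation. Consider an open set on which $\cos\alpha\neq0$ and $T$ is nonzero and principal. Equation \eqref{BC} does not depend on the sign of $\eta$, so we take $\cos\alpha>0$. Locally $M$ is the graph $t=F$ of a function on $L^m(\varepsilon)$, with $\nabla F\neq0$ and $\cos\alpha=(1+|\nabla F|^2)^{-1/2}$.

Since $\partial_t$ is parallel, $\grad\cos\alpha=-AT$, which is a multiple of $T=\grad t$. Hence $|\nabla F|$ is locally a function of $F$, and we can write $F=a(s)$, where $a'>0$ and $N=\nabla s$ has unit length. The integral curves of $N$ are therefore geodesics. Along each of them, the eigenvalues $k_1,\dots,k_{m-1}$ of $X\mapsto\nabla_XN$ on $N^\perp$ satisfy the Riccati equation of parallel hypersurfaces,
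\begin{equation}\label{riccati}
k_i'=-\varepsilon-k_i^2,\qquad {}'=d/ds .
\end{equation}

Put $\rho(s)=\sin\alpha=a'/\sqrt{1+a'^2}$. Then
\[
\eta=-\rho N+\cos\alpha\,\partial_t,\qquad T=\rho E,\qquad E=\cos\alpha\,N+\rho\,\partial_t .
\]
Differentiating $\eta$ gives $AE=\rho'E$, and $AX=\rho\nabla_XN$ for tangent vectors $X\perp E$. We set
\begin{equation}\label{notation}
y=\rho'/\rho,\qquad \sigma=k_1+\dots+k_{m-1},\qquad h=y+\sigma .
\end{equation}
The principal curvatures of $M$ are then $\rho k_1,\dots,\rho k_{m-1},\rho y$, and
\[
mH=\rho h,\qquad mE(H)=\rho\cos\alpha\,(h'+yh).
\]
Thus, along each integral curve of $N$, the $E$-component of \eqref{BC} reads
\begin{equation}\label{BCode}
(2y+h)(h'+yh)=-2(m-1)\varepsilon h .
\end{equation}

We also record the traced Gauss equation in $\Hy^4\times\R$. The ambient scalar curvature is $-12$ and the ambient Ricci curvature in the direction $\eta$ is $-3\sin^2\alpha$, so every hypersurface satisfies
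\begin{equation}\label{gauss}
\Scal+12=6\sin^2\alpha+(\tr A)^2-|A|^2 .
\end{equation}

\subsection{Cylinders and examples: the proofs of Theorems~\ref{th:angle} and \ref{th:example}}
Neither of these proofs is needed for Theorem~\ref{th:rigidity}.

\begin{proof}[Proof of Theorem~\ref{th:angle}]
If $|\cos\alpha|=1$, then $M$ lies in a slice and is minimal. Suppose that $0<|\cos\alpha|<1$. Then $AT=-\grad\cos\alpha=0$, so the reduction applies, with $y=0$ and $h=\sigma$. Near a point where $H\neq0$, equation \eqref{BCode} gives $\sigma'=-2(m-1)\varepsilon$, so $\sigma$ is a non-constant affine function of $s$. But the solutions of \eqref{riccati} are rational in $\tan s$ (if $\varepsilon=1$) or $\tanh s$ (if $\varepsilon=-1$). Hence $\sigma$ extends to a periodic meromorphic function on $\CC$, a contradiction.

Therefore $\cos\alpha=0$. So $\partial_t$ is tangent to $M$, and locally $\phi=\bar\phi\times\mathrm{id}_\R$. The tension and bitension fields of this product are those of $\bar\phi$, which gives the remaining assertions.
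\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
The unit field $N=z\partial_z$ satisfies $\nabla_NN=0$, and $\nabla_XN=-X$ for $X\perp N$. On $\Sigma^m$ we have $d\log z=\cot(\beta t)\,dt$, so
\[
E=\cos(\beta t)\,N+\sin(\beta t)\,\partial_t,\qquad
\eta=-\sin(\beta t)\,N+\cos(\beta t)\,\partial_t
\]
are tangent and normal, respectively. Thus $\alpha=\beta t$ and $T=\sin\alpha\,E$. Differentiating $\eta$, we find $AE=\beta\sin\alpha\,E$, and $AX=-\sin\alpha\,X$ for $X\perp E$. Consequently
\[
mH=(\beta-m+1)\sin\alpha,\qquad \grad H=\beta H\cos\alpha\,E,
\]
and the left side of \eqref{BC} is $H\cos\alpha\,T$ times the left side of \eqref{beta}. So $\Sigma^m$ is biconservative.

The chosen root is neither $m-1$ nor $-1$. Hence $H^2$ is non-constant and $\Sigma^m$ is not totally umbilical. It is not a cylinder, since $\cos\alpha\not\equiv0$. As $A$ is bounded, so are $H^2$ and, by the Gauss equation, the Ricci curvature. Since $|\log z|\to\infty$ as $\alpha\to0$ or $\pi$, the embedded hypersurface $\Sigma^m$ is a closed subset of $\Hy^m\times\R$, and so it is complete. For $m=4$ we have $\beta=2$, and \eqref{gauss} gives $\Scal+12=(6+1-7)\sin^2\alpha=0$.
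\end{proof}

\subsection{Rigidity: the proofs of Theorem~\ref{th:rigidity} and Proposition~\ref{prop:more}}
Now let $m=4$ and $\varepsilon=-1$, and put $c=\Scal+12$. By \eqref{riccati} we have $\sum k_i^2=3-\sigma'$, so \eqref{BCode} and \eqref{gauss} become
\begin{align}
(2y+h)(h'+yh)&=6h,\label{B}\\
\rho^2\,(2\sigma y+\sigma'+\sigma^2+3)&=c.\label{S}
\end{align}

\begin{lemma}\label{lem:ODE}
Let $\rho>0$ and $k_1,k_2,k_3$ be smooth real functions on an open interval, with $k_i'=1-k_i^2$, and define $y,\sigma,h$ by \eqref{notation}. Suppose that \eqref{B} and \eqref{S} hold with $c$ constant, and that at each point at most two of the numbers $k_1,k_2,k_3,y$ are distinct. Then $k_1=k_2=k_3\equiv\delta$ and $y\equiv-2\delta$, where $\delta=\pm1$.
\end{lemma}

\begin{proof}
Each $k_i$ is one of the functions $\pm1$, $\tanh(s-s_i)$, $\coth(s-s_i)$, with $s_i\in\R$. So $\sigma$ extends meromorphically to $\CC$, and its limits along the real axis belong to $\{\pm1,\pm3\}$ and satisfy $\sigma(-\infty)\leq\sigma(+\infty)$. Replacing $\rho(s),k_i(s)$ by $\rho(-s),-k_i(-s)$ affects neither the hypotheses nor the conclusion. We may therefore assume that $\ell:=\sigma(+\infty)$ is $1$ or $3$.

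By \eqref{S}, the function $w=\rho^2$ solves the linear equation
\begin{equation}\label{linear}
w'+Pw=\frac c\sigma,\qquad P=\frac{\sigma'+\sigma^2+3}{\sigma}.
\end{equation}
As $s\to+\infty$ we have $\sigma',P'\to0$ and, for both values of $\ell$,
\[
P\to\frac{\ell^2+3}{\ell}=4 .
\]

\smallskip\noindent\emph{Step 1: $c=0$.}
Since \eqref{linear} is linear, $w$ continues analytically along any path in $\CC$ that avoids the zeros and poles of $\sigma$. Choose such a path ending with a real half-line $[s_*,+\infty)$. Only the function $w$ is continued, not the hypersurface, and its values may become complex. As $y=w'/(2w)$, equation \eqref{B} multiplied by $w^3$ is a polynomial relation among $w,w',w'',\sigma,\sigma'$. It therefore persists along the path.

On the half-line, $v=w-c/(4\ell)$ satisfies $v'+Pv\to0$, where $P$ is real and tends to $4$. Variation of constants gives $v\to0$, that is, $w\to c/(4\ell)$. Then \eqref{linear} and its derivative give $w',w''\to0$. If $c\neq0$, it follows that $y,y',h'\to0$ and $h\to\ell$. The limit of \eqref{B} is then $0=6\ell$, which is false. Hence $c=0$.

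\smallskip\noindent\emph{Step 2: the $k_i$ coincide.}
Now \eqref{S} says that $y=-P/2$. So $y$ is meromorphic and tends to $-2$ at $+\infty$, whereas each $k_i$ tends to $\pm1$. Outside a discrete set, $y$ thus differs from all the $k_i$. Since at most two values occur, $k_1=k_2=k_3=:k$.

\smallskip\noindent\emph{Step 3: substitution.}
From $\sigma=3k$, $k'=1-k^2$ and $y=-P/2$ we get
\[
y=-k-\frac1k,\qquad h=2k-\frac1k,\qquad 2y+h=-\frac3k,\qquad h'+yh=\frac2{k^2}-4k^2 .
\]
Equation \eqref{B} becomes $12k-6/k^3=12k-6/k$. Hence $k^2=1$ and $y=-2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigidity}]
The open set $W=\{H\neq0\}$ is nonempty. Its subset $U=W\cap\{T\neq0\}$ is dense in it, because a connected open set with $T=0$ lies in a slice and is minimal. On $U$ the last term of \eqref{BC} is nonzero. So $\grad H\neq0$ there and, by (ii), $T$ is a multiple of $\grad H$ and is principal.

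Near any point of $U$ we can therefore use the reduction and apply Lemma~\ref{lem:ODE} along each integral curve of $N$. This gives
\begin{equation}\label{result}
\nabla_XN=\delta X\quad(X\perp N),\qquad \rho'=-2\delta\rho,\qquad 4H=\delta\rho,
\end{equation}
where the sign $\delta$ is locally constant by continuity. The level sets of $s$ are thus parallel and totally umbilical with principal curvature $\pm1$, so they are pieces of concentric horospheres. Place their centre at the point $\infty$ of the half-space model. Then $N=-\delta z\partial_z$, so $\rho$ is a constant multiple of $z^2$, and after a dilation $\rho=z^2$. Moreover,
\[
\frac{dt}{d\rho}=\frac{a'}{\rho'}=-\frac{\delta}{2\sqrt{1-\rho^2}} .
\]
After an isometry of the factor $\R$ we have $2t=\arcsin\rho$. Hence $z^2=\sin2t$, which is the equation of $\Sigma^4$.

It remains to see that $U=M$. By \eqref{result}, the relations $|T|=4|H|$ and $|\grad H|\leq2|H|$ hold on $U$, and so on $W$ by continuity. The first gives $U=W$. The second shows that $\log|H|$ is bounded along every path of finite length in $W$. So $W$ has no boundary points, and $W=M$.
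\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:more}]
Hypothesis (iii) entered only in the last sentence of Step~2 of Lemma~\ref{lem:ODE}. It suffices to deduce $k_1=k_2=k_3$ from $y=-P/2$ and \eqref{B}, which are identities between meromorphic functions on $\CC$.

If all the $k_i$ are constant, then $y=-2$ and $h=\ell-2\neq0$. Equation \eqref{B} gives $-2(h-4)=6$. So $\ell=3$, and every $k_i$ equals $1$.

Otherwise some $k_i$ has a pole $s_0\in\CC$. Every $k_j$ with a pole at $s_0$ equals $\coth(s-s_0)$; let $r\geq1$ be the number of such indices $j$. With $\zeta=s-s_0$ we have
\[
\sigma=\frac r\zeta+O(1),\qquad y=\frac{1-r}{2\zeta}+O(1),\qquad h=\frac{1+r}{2\zeta}+O(1).
\]
The coefficient of $\zeta^{-3}$ in \eqref{B} is $(r+1)^2(r-3)/8$ on the left and $0$ on the right. Hence $r=3$, as required.
\end{proof}

\end{document}
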